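\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\title{Upper tails for subgraph counts in sparse block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logarithmic upper tail of the number of copies of a connected graph $H$ in a sparse stochastic block model. The result holds for all densities $n^{-1/\Delta}\ll p\ll 1$, where $\Delta$ is the maximum degree of $H$, and it allows empty blocks. Bhattacharya and Dembo \cite{BD} had reduced this question, in a smaller range, to an entropy minimization over $n\times n$ matrices, which they left unsolved. We show that the rate is the smaller of two constants that do not depend on $n$ or $p$. One is the cost of a system of hubs, and the other is the cost of a small dense cluster. For cliques we obtain a closed formula in terms of a densest set of blocks and the clique number of the block pattern. We also solve the problem explicitly for cycles in planted partition models and for every connected bipartite $H$ in the bipartite \ER graph. In contrast with $G(n,p)$, optimal hubs may be of several types, and may be joined to only a fraction of a block.
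\end{abstract}

\noindent{\bf Keywords:} large deviation, upper tail, stochastic block model, sparse random graph, generalized H\"older inequality.

\tableofcontents

\section{Introduction}

Upper tails of subgraph counts are a basic test case for large deviation theory beyond sums of independent variables. In a sparse random graph the problem comes down to a concrete question: \emph{Which edges should be planted in order to create many extra copies of a graph $H$ at the lowest cost?}

For the \ER graph $G(n,p)$ the answer is known. Let $H$ be connected with maximum degree $\Delta\ge2$, and let $n^{-1/\Delta}\ll p\ll1$. Bhattacharya, Ganguly, Lubetzky and Zhao \cite{BGLZ} showed that the best strategy is to plant either a clique or a set of hubs, that is, vertices joined to all others. The count of $H$ exceeds its mean by a fixed factor with probability $\exp(-(\varphi+o(1))n^2p^\Delta\log(1/p))$, where $\varphi$ can be read off from an independence polynomial. Section \ref{sec:history} describes the work that established this in the whole range.

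Most network models have communities, and the block model is the simplest of them. For sparse block models, Bhattacharya and Dembo \cite{BD} expressed the upper tail through an entropy minimization over weighted graphs on $n$ vertices. They solved the corresponding problems for random regular graphs and for graphs with a given number of edges, but not this one. To our knowledge, the constant $\varphi$ was unknown even for triangles in a general two-block model. The \ER solution does not carry over, because a clique or a vertex joined to everything may now be wasteful, or even impossible.

We determine $\varphi$ for every connected $H$. Our results are as follows.
\begin{enumerate}
\item For arbitrary independent edges with probabilities at most $p$, the upper tail is governed by the cheapest planted subgraph, provided that the mean has the same order as in $G(n,p)$ (Theorem \ref{thm:plant}).
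\item In a block model, the cheapest planted subgraph is asymptotically either a system of hubs or a small cluster. This gives a formula for $\varphi$ that involves only $H$ and the limiting block parameters (Theorem \ref{thm:main}).
\item We evaluate the formula for cliques in any block model with proportional densities (Corollary \ref{cor:clique}), and for cycles when the expected degrees are equal (Theorem \ref{thm:cycle}). For complete multipartite graphs and even cycles, one type of hub is always enough (Theorem \ref{thm:one}).
\item We give an example where hubs joined to unions of blocks are not optimal (Proposition \ref{prop:split}).
\item We solve the problem for the bipartite \ER graph (Theorem \ref{thm:bip}).
\end{enumerate}

\subsection{Sparse block models: notation}

Throughout, $H$ is a fixed connected graph with $v$ vertices, $e$ edges and maximum degree $\Delta\ge2$. We assume that $n^{-1/\Delta}\ll p\ll 1$, and set
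\[
m=n^2p^\Delta,\qquad L=\log(1/p).
\]
Let $G_n$ be a random graph on $[n]$ with independent edges, where the pair $xy$ has probability $q_{xy}\le p$. Let $X$ be the number of injective homomorphisms from $H$ to $G_n$. For $\delta>0$, write $\cE_\delta=\{X\ge(1+\delta)\E X\}$.

We identify a graph $G$ on $[n]$ with its edge set, so $|G|$ is its number of edges. We write $\E_GX$ for the mean of $X$ when the probabilities of the edges of $G$ are raised to one, and
\[
\cost(G)=-\log\pr(G\subseteq G_n)=\sum_{xy\in G}\log(1/q_{xy})\ \ge\ |G|L .
\]

\begin{definition}[Block model]\label{def:model}
Let $[n]=V_1\cup\dots\cup V_k$ be a partition with $k$ fixed and $|V_i|/n\to\gamma_i>0$. Let $q_{xy}=p_{ij}\le p$ for $x\in V_i$ and $y\in V_j$, where
\[
p_{ij}/p\to c_{ij}\in[0,1],\qquad \log(1/p_{ij})/L\to a_{ij}\in[1,\infty].
\]
We assume that
\[
t_H:=\sum_{\phi:V(H)\to[k]}\ \prod_{w\in V(H)}\gamma_{\phi(w)}\prod_{ww'\in E(H)}c_{\phi(w)\phi(w')}>0 .
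\]
The model is \emph{proportional} if $p_{ij}=c_{ij}p$ for all $i,j$.
\end{definition}

\noindent
Thus $\E X=(t_H+o(1))n^vp^e$. Note that $c_{ij}>0$ implies $a_{ij}=1$. In a proportional model, $c_{ij}=0$ implies $a_{ij}=\infty$. Other values of $a_{ij}$ describe blocks that are polynomially sparser than the rest. We use the convention $\infty\cdot0=0$.

\subsection{The upper tail of a block model}

We first describe the two planting strategies. A hub is a vertex joined to about $s_jn$ vertices of $V_j$ for each $j$, and we call the vector $s$ its type. Let $\cI$ be the family of independent sets of $H$, including the empty set, all of whose vertices have degree $\Delta$. Let $N(w)$ denote the neighborhood of $w$ in $H$.

\begin{definition}[Hub system]
The \emph{price} of $s\in\prod_j[0,\gamma_j]$ is $\pi(s)=\min_i\sum_ja_{ij}s_j$. A \emph{hub system} is a finitely supported nonnegative measure $\nu$ on $\Sigma=\{s:0<\pi(s)<\infty\}$. Its price is $\pi(\nu)=\int\pi\,d\nu$. For $I\in\cI$, let
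\begin{equation}\label{eq:PI}
P_I(\nu)=\sum_{\phi:V(H)\setminus I\to[k]}\ \prod_{ww'\in E(H-I)}c_{\phi(w)\phi(w')}
\int\prod_{w\notin I}\ \min_{u\in I\cap N(w)}s^u_{\phi(w)}\ \prod_{u\in I}d\nu(s^u),
\end{equation}
where the minimum is read as $\gamma_{\phi(w)}$ if $I\cap N(w)=\emptyset$. In particular $P_\emptyset=t_H$. The \emph{hub gain} is
\[
A(\theta)=\sup\Big\{\sum_{\emptyset\ne I\in\cI}P_I(\nu):\ \pi(\nu)\le\theta\Big\},\qquad\theta\ge0 .
\]
\end{definition}

\noindent
The measure $\nu$ stands for $\nu(\{s\})np^\Delta$ hubs of type $s$, and $P_I$ counts the copies of $H$ in which $I$ is mapped to hubs. We write $\langle s\rangle$ for the unit mass at $s$.

\begin{definition}[Cluster constant]
A \emph{typed graph} is a finite graph $\Gamma$ with a map $\iota:V(\Gamma)\to[k]$. Its weight is $a(\Gamma)=\sum_{xy\in E(\Gamma)}a_{\iota(x)\iota(y)}$. If $H$ is regular, let
\[
\kappa=\sup\Big\{\frac{\hom(H,\Gamma)}{(2a(\Gamma))^{v/2}}:\ 0<a(\Gamma)<\infty\Big\}.
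\]
If $H$ is not regular, let $\kappa=0$.
\end{definition}

\noindent
Lemma \ref{lem:A} shows that $A$ is an increasing homeomorphism of $[0,\infty)$. It also shows that $0<\kappa\le1$ for regular $H$, and that $\kappa=1$ if in addition some $c_{ii}$ is positive.

\begin{theorem}\label{thm:main}
In the block model of Definition \ref{def:model}, for every $\delta>0$,
\[
\lim_{n\to\infty}\frac{-\log\pr(\cE_\delta)}{n^2p^\Delta\log(1/p)}=\varphi(\delta):=\min\Big\{A^{-1}(\delta t_H),\ \frac12\Big(\frac{\delta t_H}{\kappa}\Big)^{2/v}\Big\},
\]
where the second term is $\infty$ if $\kappa=0$. Moreover, fix $0<\ve<\delta$. Conditioned on $\cE_\delta$, with probability tending to one, $G_n$ contains a graph $G$ with $\cost(G)\le(\varphi(\delta)+\ve)mL$ and $\E_GX\ge(1+\delta-\ve)\E X$.
\end{theorem}

\begin{remark}
For $k=1$ and $c_{11}=1$, Lemma \ref{lem:A} gives $1+A(\theta)=\sum_{I\in\cI}\theta^{|I|}$, which is the formula of \cite{BGLZ}. For general $H$ and $k$, the quantities $A$ and $\kappa$ are suprema, and we do not claim a closed form. If $np^\Delta\gg L^e$, the limit is the same for homomorphism counts (Section \ref{sec:hom}). For $p\ll n^{-1/\Delta}$ a single hub is already too expensive, so this formula is not expected to hold there.
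\end{remark}

The probabilistic part of the proof needs no block structure.

\begin{theorem}\label{thm:plant}
Let $q_{xy}\le p$ be arbitrary, and assume that $\E X\ge c_0n^vp^e$ for a constant $c_0>0$. Fix $0<\ve<\delta$ and $\theta>0$.
\begin{enumerate}
\item If $\E_GX\ge(1+\delta+\ve)\E X$, then $\pr(\cE_\delta)\ge\exp(-\cost(G)-o(mL))$.
\item The probability that $\cE_\delta$ holds while $G_n$ has no subgraph $G$ with $\cost(G)\le\theta mL$ and $\E_GX\ge(1+\delta-\ve)\E X$ is at most $\exp(-(\theta-o(1))mL)$.
\end{enumerate}
\end{theorem}

Both proofs rest on one consequence of the generalized H\"older inequality. If an edge $xy$ of a planted graph contributes appreciably to $\E_GX$, then the product of the degrees of $x$ and $y$ is at least of order $m$, once degrees below $np^\Delta$ are rounded up (Lemma \ref{lem:prune}). This limits the number of planted graphs that matter, which gives Theorem \ref{thm:plant}. It also lets us split a planted graph into a hub part and a vertex-disjoint remainder, whose contributions we then bound block by block.

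\subsection{Cliques and densest sets of blocks}

For $J\subseteq[k]$, let $\gamma^J$ be the vector that equals $\gamma_j$ for $j\in J$ and vanishes elsewhere. Define
\[
Q(s)=\sum_{u:\,\deg_H(u)=\Delta}P_{\{u\}}(\langle s\rangle),\qquad
\rho=\max_{J:\,\gamma^J\in\Sigma}\frac{Q(\gamma^J)}{\pi(\gamma^J)} .
\]

\begin{theorem}\label{thm:linear}
As $\theta\to0$, we have $A(\theta)=\rho\theta+O(\theta^2)$. If the vertices of degree $\Delta$ in $H$ are pairwise adjacent, then $A(\theta)=\rho\theta$ for all $\theta$.
\end{theorem}

\noindent
This settles, for instance, stars and wheels with at least four spokes. For cliques we can also compute $\kappa$.

\begin{corollary}\label{cor:clique}
Let $H=K_r$ with $r\ge3$, and let the model be proportional. Then
\[
\varphi(\delta)=\min\Big\{\frac{\delta t_H}{r\rho_r},\ \frac12\Big(\frac{\delta t_H}{\kappa}\Big)^{2/r}\Big\},\qquad
\rho_r=\max_J\frac{\sum_{\phi:[r-1]\to J}\prod_w\gamma_{\phi(w)}\prod_{w<w'}c_{\phi(w)\phi(w')}}{\sum_{j\in J}\gamma_j},
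\]
where $J$ ranges over the nonempty subsets of the sets $\{j:c_{ij}>0\}$, $i\in[k]$. If some $c_{ii}$ is positive, then $\kappa=1$. Otherwise
\[
\kappa=\frac{\omega(\omega-1)\cdots(\omega-r+1)}{(\omega(\omega-1))^{r/2}},
\]
where $\omega$ is the clique number of the graph $\{ij:c_{ij}>0\}$ on $[k]$.
\end{corollary}

\noindent
For example, for triangles in the random tripartite graph with equal parts and edge probability $p$, we get $\varphi(\delta)=\min\{2\delta/9,\ \delta^{2/3}/3\}$.

\subsection{Complete multipartite graphs and cycles}

For two further families, the hub gain is a supremum over a single $k$-dimensional vector.

\begin{theorem}\label{thm:one}
If $H$ is a complete multipartite graph or an even cycle, then
\[
A(\theta)=\sup_{s\in\Sigma}\ \sum_{\emptyset\ne I\in\cI}\Big(\frac{\theta}{\pi(s)}\Big)^{|I|}P_I(\langle s\rangle).
\]
\end{theorem}

The next result covers the planted partition model with equal communities.

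\begin{theorem}\label{thm:cycle}
Let $H$ be the cycle of length $\ell\ge3$. Suppose that all $c_{ij}$ are positive, and that $\sum_jc_{ij}\gamma_j=d$ for every $i$. Then $\kappa=1$ and $A(\theta)=d^\ell\sum_{\emptyset\ne I\in\cI}(\theta/d^2)^{|I|}$.
\end{theorem}

\subsection{Symmetry breaking inside a block}

In Theorem \ref{thm:linear}, each hub is joined to a union of blocks. This is not always optimal.

\begin{proposition}\label{prop:split}
Let $H$ be a $5$-cycle together with two nonadjacent vertices joined to all of it. Take the proportional model with $\gamma=(\frac14,\frac34)$, $c_{11}=1$, $c_{12}=\frac23$ and $c_{22}=0$. As $\theta\to\infty$, we have $A(\theta)\sim\frac1{64}\cdot\frac{20}{19}\,\theta^2$. This is attained asymptotically by hubs joined to all of $V_1$ and to three tenths of $V_2$. Hub systems supported on the types $\gamma^J$ gain at most $(\frac1{64}\cdot\frac{149}{144}+o(1))\theta^2$, and so they are strictly suboptimal for all large $\delta$.
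\end{proposition}

\subsection{Bipartite \ER graphs}

Consider the proportional model with $k=2$, $c_{11}=c_{22}=0$ and $c_{12}=1$. Let $H$ be bipartite with classes $U_1$ and $U_2$, and set
\[
i_H(x,y)=\sum_{I\in\cI}x^{|I\cap U_1|}y^{|I\cap U_2|},\qquad
\alpha=\frac{\gamma_1^{|U_1|}\gamma_2^{|U_2|}}{\gamma_1^{|U_1|}\gamma_2^{|U_2|}+\gamma_2^{|U_1|}\gamma_1^{|U_2|}} .
\]

\begin{theorem}\label{thm:bip}
In this model,
\[
\varphi(\delta)=\gamma_1\gamma_2\min\big\{x+y:\ x,y\ge0,\ \ \alpha\, i_H(x,y)+(1-\alpha)\,i_H(y,x)\ge1+\delta\big\}.
\]
\end{theorem}

\begin{remark}
Here $x$ and $y$ measure the numbers of hubs on the two sides. For the $4$-cycle, the minimum puts all hubs on one side, and $\varphi(\delta)=\gamma_1\gamma_2(\sqrt{1+\delta}-1)$. Now take a path with three edges and attach two leaves at each end. Then $i_H=(1+x)(1+y)$, and the only minimizer has $x=y$. So two types of hub can be necessary.
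\end{remark}

\subsection{History and related work}\label{sec:history}

For $G(n,p)$, Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} found the logarithmic upper tail up to a factor $\log(1/p)$. Chatterjee \cite{Ch} and DeMarco and Kahn \cite{DK} removed this factor for triangles and cliques. The nonlinear large deviation theory of Chatterjee and Dembo \cite{CD}, improved in \cite{El,CoD,Au}, reduces the leading constant to a variational problem. That problem was solved for cliques by Lubetzky and Zhao \cite{LZ}, and for all $H$ in \cite{BGLZ}. Harel, Mousset and Samotij \cite{HMS} introduced a combinatorial approach through planted subgraphs. Together with the work of Basak and Basu \cite{BB} and of Basak and Karmakar \cite{BK}, it covers every connected $H$ for $p\gg n^{-1/\Delta}$. Cohen Antonir, Harel, Mousset and Samotij \cite{CHMS} treat irregular graphs at lower densities. All of these concern a single edge probability.

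The closest earlier result is \cite[Proposition 1.7]{BD}. It assumes a diagonal block of density of order $p$, and gives matching bounds for homomorphism counts in terms of an $n$-dependent variational problem. These bounds hold for $p\gg(\log n/n)^{1/D}$, where $D\ge\Delta+1$ is the largest sum of the degrees of two adjacent vertices of $H$. Hubs of several kinds also occur in Park's bounds for directed graphs \cite{Park}. Graphs with random power-law weights, where the rare event comes from the weights, are studied in \cite{MSZ}.

We use several ideas from this literature. The proof of Theorem \ref{thm:plant} follows the scheme of \cite{HMS}: a moment bound going back to \cite{JOR}, then pruning, then a union bound. Degree-product estimates of the kind in Lemma \ref{lem:prune} appear in \cite{HMS,BB}. Separating hubs by an adaptively chosen degree threshold is an idea of \cite{LZ,BGLZ}. Splitting a homomorphism count by blocks and applying the generalized H\"older inequality to each piece was used for dense block models by Borgs, Chayes, Gaudio, Petti and Sen \cite{BCGPS}. We use their bipartite form of this bound in Section \ref{sec:bip}.

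\medskip
\noindent{\bf Outline:} Section \ref{sec:plant} proves Theorem \ref{thm:plant}. Section \ref{sec:var} solves the planting problem and proves Theorem \ref{thm:main}. Section \ref{sec:explicit} treats cliques, multipartite graphs and cycles, Section \ref{sec:split} the example of symmetry breaking, and Section \ref{sec:bip} the bipartite model. Section \ref{sec:open} lists open questions. The Appendix states the two inequalities that we quote, and treats homomorphism counts.

\section{Reduction to a planting problem}\label{sec:plant}

In this section we assume only that $q_{xy}\le p$. Section \ref{sec:prelim} collects three counting lemmas. The two parts of Theorem \ref{thm:plant} are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

\subsection{Preliminaries}\label{sec:prelim}

Write $T(G)=\E_GX/(n^vp^e)$. After $G$ is planted, the pair $xy$ has probability at most $q_{xy}+\one_G(x,y)\le p+\one_G(x,y)$.

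\begin{lemma}\label{lem:count}
Let $F\subseteq E(H)$. Let $G_f$ be a graph on $[n]$ for each $f\in F$, and let $Y_w\subseteq[n]$ for each $w\in V(H)$. The number of maps $\psi:V(H)\to[n]$ with $\psi(f)\in G_f$ for all $f\in F$ and $\psi(w)\in Y_w$ for all $w$ is at most
\[
n^vp^{|F|}\prod_{f\in F}\Big(\frac{2|G_f|}{m}\Big)^{1/\Delta}\prod_{w\in V(H)}\Big(\frac{|Y_w|}{n}\Big)^{1-\deg_F(w)/\Delta}.
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:finner} to a uniformly random map $\psi$. Give the indicator of $G_f$ the weight $1/\Delta$. Give the indicator of $Y_w$ the weight $1-\deg_F(w)/\Delta$, and drop it if this weight is zero. Finally, $2|G_f|/n^2=p^\Delta\cdot2|G_f|/m$.
\end{proof}

\begin{lemma}\label{lem:remove}
If $G'\subseteq G$, $|G|\le Mm$ and $|G\setminus G'|\le\ve m$, then $T(G)-T(G')\le C\ve^{1/\Delta}$, where $C$ depends only on $H$ and $M$.
\end{lemma}

\begin{proof}
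We have
\[
\E_GX-\E_{G'}X\le\sum_{f\in E(H)}\sum_\psi\one_{G\setminus G'}(\psi(f))\prod_{f'\ne f}\big(p+\one_G(\psi(f'))\big).
\]
Expand the product, and apply Lemma \ref{lem:count} to each term.
\end{proof}

\begin{lemma}\label{lem:prune}
There is a constant $C_H\ge1$ with the following property. Let $M\ge1$ and $0<\eta\le1$. Every graph $G$ with $|G|\le Mm$ has a subgraph $G^*$ such that $T(G^*)\ge T(G)-\eta M$ and
\begin{equation}\label{eq:prod}
\xi(x)\xi(y)\ge\Big(\frac{\eta}{C_HM^e}\Big)^2p^{-\Delta}\quad\text{for all }xy\in G^*,\qquad\text{where }\xi(x)=\max\Big\{1,\frac{\deg_{G^*}(x)}{np^\Delta}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
As long as there is an edge whose deletion lowers $T$ by less than $\eta/m$, delete it. The resulting graph $G^*$ satisfies $T(G^*)\ge T(G)-\eta M$.

Let $g=p+\one_{G^*}$, so that $g^\Delta\le2^\Delta(p^\Delta+\one_{G^*})$. With norms taken under the uniform probability measures on $[n]^2$ and $[n]$,
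\begin{equation}\label{eq:norms}
\|g\|_\Delta\le6Mp,\qquad\|g(x,\cdot)\|_\Delta\le4p\,\xi(x)^{1/\Delta}.
\end{equation}
Fix $xy\in G^*$. Deleting $xy$ affects only those injective maps that send some edge $uw$ of $H$ to $xy$. There are $2e$ choices of the ordered pair $(u,w)$. For each choice, apply Theorem \ref{thm:finner} to the remaining $v-2$ vertices, with weight $1/\Delta$ on each of the remaining $e-1$ edges. At most $\Delta-1$ of these edges meet $u$, and at most $\Delta-1$ meet $w$. By \eqref{eq:norms},
\[
\frac{\eta\,n^vp^e}{m}\le\E_{G^*}X-\E_{G^*-xy}X\le2e\,n^{v-2}(6Mp)^{e-1}\big(\xi(x)\xi(y)\big)^{1-1/\Delta}.
\]
Hence $(\xi(x)\xi(y))^{1-1/\Delta}\ge\eta\,p^{1-\Delta}/(C_HM^e)$ with $C_H=2e\cdot6^e$. Raising this to the power $\Delta/(\Delta-1)\le2$ gives \eqref{eq:prod}.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:plant}, Statement 1]
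We may assume that $\cost(G)<\infty$. Since $X\le n^v$,
\[
(1+\delta+\ve)\E X\le\E_GX\le(1+\delta)\E X+n^v\,\pr(\cE_\delta\mid G\subseteq G_n).
\]
Thus $\pr(\cE_\delta)\ge\ve c_0p^e\exp(-\cost(G))$. Since $m\to\infty$, we have $\ve c_0p^e=\exp(-o(mL))$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:plant}, Statement 2]
Let $b=(1+\delta)/(1+\delta-\ve/2)$ and $\ell=\lceil\theta mL/\log b\rceil$. Call $G$ a \emph{seed} if $|G|\le e\ell$ and $\E_GX\ge(1+\delta-\ve/2)\E X$. Let $Z$ be the indicator that $G_n$ contains no seed.

For injective maps $\psi_1,\dots,\psi_\ell$, let $U_j=\psi_1(H)\cup\dots\cup\psi_j(H)$, with $U_0=\emptyset$. Then
\[
\E[X^\ell Z]\le\sum\prod_{j=1}^\ell\pr\big(\psi_j(H)\subseteq G_n\mid U_{j-1}\subseteq G_n\big),
\]
where the sum is over the sequences for which $\pr(U_\ell\subseteq G_n)>0$ and none of $U_0,\dots,U_{\ell-1}$ is a seed. Sum over $\psi_\ell,\psi_{\ell-1},\dots,\psi_1$ in this order. The sum over $\psi_j$ contributes at most $\E_{U_{j-1}}X<(1+\delta-\ve/2)\E X$. By Markov's inequality,
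\begin{equation}\label{eq:noseed}
\pr(\cE_\delta,\ Z=1)\le b^{-\ell}\le\exp(-\theta mL).
\end{equation}

Now suppose that $G_n$ contains a seed. Apply Lemma \ref{lem:prune} to it, with $M=\max\{1,e\ell/m\}=O(L)$ and $\eta=\min\{1,\ve c_0/(2M)\}$. We obtain $G^*\subseteq G_n$ with $\E_{G^*}X\ge(1+\delta-\ve)\E X$. For a constant $K$ and all large $n$, it satisfies
\begin{equation}\label{eq:core}
|G^*|\le Mm,\qquad\xi(x)\xi(y)\ge p^{-\Delta}L^{-K}\quad\text{for all }xy\in G^*.
\end{equation}
On the event in the statement, $\cost(G^*)>\theta mL$. It remains to bound the probability that $G_n$ contains a graph with this cost that satisfies \eqref{eq:core}.

To such a graph assign the levels $\lambda(x)=\lfloor\log_2\xi(x)\rfloor$. They take $O(L)$ values. Since $n=o(m)$, there are $\exp(O(n\log L))=\exp(o(mL))$ possible level functions. By the degree sum formula, at most $2Mn2^{-j}$ vertices have level $j$; for $j=0$ this is trivial. By \eqref{eq:core}, every edge joins two levels $j,j'$ with $2^{-j-j'}\le4p^\Delta L^K$. Hence $G^*$ lies in a set of
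\[
O(L^2)\cdot4M^2n^2\cdot4p^\Delta L^K=O(L^{K+4}m)
\]
pairs, and this set depends only on $\lambda$.

Fix $\sigma\in(0,1)$. Since $\cost(G^*)\ge|G^*|L$,
\[
\pr(G^*\subseteq G_n)\le\exp(-(1-\sigma)\theta mL)\,p^{\sigma|G^*|}.
\]
For a given $\lambda$, the sum of $p^{\sigma|G^*|}$ is at most $(1+p^\sigma)^{O(L^{K+4}m)}=\exp(o(m))$. The union bound therefore gives $\exp(-((1-\sigma)\theta-o(1))mL)$. As $\sigma$ is arbitrary, this and \eqref{eq:noseed} complete the proof.
\end{proof}

\section{The variational problem}\label{sec:var}

We now work in the block model, and define
\[
R(\theta)=\max\{A(\theta),\ \kappa(2\theta)^{v/2}\}.
\]
Theorem \ref{thm:main} follows from the next three statements, whose proofs we defer to Section \ref{sec:support}.

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item For every $I\in\cI$ there is an injective map $u\mapsto w(u)\in N(u)$ on $I$. Moreover, $P_I(\nu)\le k^v\pi(\nu)^{|I|}$, and this remains true if all $c_{ij}$ in \eqref{eq:PI} are replaced by one.
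\item If $H$ is regular, then $0<\kappa\le1$. If in addition some $a_{ii}=1$, then $\kappa=1$.
\item The functions $A$ and $R$ are increasing homeomorphisms of $[0,\infty)$, and $R(\lambda\theta)\le\lambda R(\theta)$ for $0\le\lambda\le1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:construct}
Let $\theta>0$ and $0<r<R(\theta)$. For all large $n$ there is a graph $G$ with $\cost(G)\le(\theta+o(1))mL$ and $T(G)\ge t_H+r$.
\end{proposition}

\begin{proposition}\label{prop:optimal}
Let $\theta>0$. Uniformly over graphs $G$ with $\cost(G)\le\theta mL$, we have $T(G)\le t_H+R(\theta)+o(1)$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Note that $\varphi(\delta)=R^{-1}(\delta t_H)$ and $T(\emptyset)\to t_H$.

If $\theta>\varphi(\delta)$, choose $\ve\in(0,\delta)$ and $r$ with $(\delta+\ve)t_H<r<R(\theta)$. Proposition \ref{prop:construct} and Statement 1 of Theorem \ref{thm:plant} give $\pr(\cE_\delta)\ge\exp(-(\theta+o(1))mL)$.

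If $0<\theta<\varphi(\delta)$, choose $\ve\in(0,\delta)$ with $R(\theta)<(\delta-\ve)t_H$. By Proposition \ref{prop:optimal}, for large $n$ no graph of cost at most $\theta mL$ has $\E_GX\ge(1+\delta-\ve)\E X$. Statement 2 of Theorem \ref{thm:plant} gives $\pr(\cE_\delta)\le\exp(-(\theta-o(1))mL)$.

This proves the limit. The conditional statement follows from the limit and Statement 2 with $\theta=\varphi(\delta)+\ve$. \qed

\subsection{Proofs of the supporting statements}\label{sec:support}

\begin{proof}[Proof of Lemma \ref{lem:A}]
Let $I'\subseteq I$. There are $\Delta|I'|$ edges leaving $I'$, and each vertex receives at most $\Delta$ of them. So $|N(I')|\ge|I'|$, and Hall's theorem gives the map $w(\cdot)$. In \eqref{eq:PI}, bound the factor of $w(u)$ by $s^u_{\phi(w(u))}\le\pi(s^u)$, and all other factors by one. This proves Statement 1.

Let $H$ be regular, so that $e=\Delta v/2$. Theorem \ref{thm:finner} gives $\hom(H,\Gamma)\le(2|E(\Gamma)|)^{v/2}$, and hence $\kappa\le1$. Let $\phi$ index a positive term of $t_H$. Taking $\Gamma=H$ and $\iota=\phi$ shows that $\kappa>0$. If $a_{ii}=1$, large cliques with all vertices of type $i$ show that $\kappa=1$.

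For general $H$, take $\phi$ as above and a vertex $u$ of degree $\Delta$. Let $J=\{j:c_{\phi(u)j}>0\}$. Then $\gamma^J\in\Sigma$ and $P_{\{u\}}(\langle\gamma^J\rangle)>0$. Together with Statement 1, this gives $0<A(\theta)<\infty$ for $\theta>0$. Since $P_I(\lambda\nu)=\lambda^{|I|}P_I(\nu)$,
\[
\lambda A(\theta)\le A(\lambda\theta)\le\lambda^vA(\theta)\qquad\text{for }\lambda\ge1 .
\]
The same inequalities hold for $R$, because $1\le v/2\le v$. They imply Statement 3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construct}]
Suppose first that $r<A(\theta)$. Choose $\nu$ with $\pi(\nu)\le\theta$ and $\sum_{I\ne\emptyset}P_I(\nu)>r$. For each atom $s$, take $\lfloor\nu(\{s\})np^\Delta\rfloor$ new vertices from a block $V_i$ that attains the minimum in $\pi(s)$. Call them hubs of type $s$, and let $B$ be the set of all hubs. Then $|B|=o(n)$. Order each set $V_j\setminus B$, and join every hub of type $s$ to its first $\lfloor(s_j/\gamma_j)|V_j\setminus B|\rfloor$ vertices. The resulting graph $G$ has cost $(\pi(\nu)+o(1))mL$.

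For $I\in\cI$, consider the injective maps $\psi$ with $\psi^{-1}(B)=I$ that send all edges meeting $I$ into $G$. Fix the images of $I$ and the blocks $\phi(w)$ of the other vertices. The neighborhoods of the hubs in a block are nested. So the number of choices for $\psi(w)$ is $n$ times the factor of $w$ in \eqref{eq:PI}, up to an error $o(n)$. There are $e-\Delta|I|$ edges that do not meet $I$, and each is present with probability $(c_{ij}+o(1))p$ for the appropriate $i,j$. Since $np^\Delta\to\infty$, these maps contribute
\[
(P_I(\nu)+o(1))\,(np^\Delta)^{|I|}\,n^{v-|I|}\,p^{e-\Delta|I|}=(P_I(\nu)+o(1))\,n^vp^e
\]
to $\E_GX$. Different sets $I$ give disjoint families of maps. Summing over $I\in\cI$ proves the claim.

Otherwise $r<\kappa(2\theta)^{v/2}$, and $H$ is regular. Choose a typed graph with $\hom(H,\Gamma)(\theta/a(\Gamma))^{v/2}>r$. Let $N=\lfloor(\theta m/a(\Gamma))^{1/2}\rfloor$, so that $1\ll N\ll n$. Replace each vertex $x$ of $\Gamma$ by its own set of $N$ vertices in $V_{\iota(x)}$, and each edge by a complete bipartite graph. This graph $G$ has cost $(\theta+o(1))mL$. It contains at least $(1-o(1))\hom(H,\Gamma)N^v$ labeled copies of $H$, and $m^{v/2}=n^vp^e$. The maps that avoid these vertex sets contribute a further $(t_H+o(1))n^vp^e$.
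\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
Let $M=\max\{1,\theta\}$, so that $|G|\le Mm$. Fix $\ve\in(0,1)$. The constants in $O(\cdot)$ below do not depend on $\ve$, while the $o(1)$ terms may. We regard graphs on $[n]$ as typed by their blocks.

\medskip\noindent{\bf Step 1: Pruning.}
An edge between blocks with $a_{ij}=\infty$ has cost much larger than $L$, so $G$ has $o(m)$ such edges. Delete them. By Lemma \ref{lem:remove}, this changes $T$ by $o(1)$, and the remaining graph has weight at most $(\theta+o(1))m$. Then apply Lemma \ref{lem:prune} with $\eta=\ve$. We obtain $G^*$ with $T(G^*)\ge T(G)-O(\ve)-o(1)$, and a constant $\beta=\beta(\ve)\in(0,1)$ such that
\begin{equation}\label{eq:beta}
\xi(x)\xi(y)\ge\beta p^{-\Delta}\qquad\text{for all }xy\in G^*.
\end{equation}

\medskip\noindent{\bf Step 2: Separating the hubs.}
Let $d(x)=\deg_{G^*}(x)/n$. For $K\ge1$, define
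\[
B=\{x:d(x)\ge1/(\ve K)\},\qquad Y=\{x:\beta/K\le d(x)<1/(\ve K)\},\qquad S=\{x:d(x)\le Kp^\Delta\}.
\]
As $K$ runs through the values $\ve^{-1}(\ve\beta)^{-j}$ with $0\le j<\lceil1/\ve\rceil$, the sets $Y$ are pairwise disjoint. Fix one of these values for which the degrees in $Y$ sum to at most $2\ve Mm$. For large $n$ the sets $B$ and $S$ are disjoint. By the degree sum formula,
\begin{equation}\label{eq:sizes}
|B|\le2M\ve Knp^\Delta=o(n),\qquad|[n]\setminus S|\le2Mn/K\le2M\ve n .
\end{equation}
In particular, at most $4M^2\ve m$ pairs join $B$ to $[n]\setminus S$. Delete all such edges, and all edges that meet $Y$. Call the result $G'$. By Lemma \ref{lem:remove}, $T(G')\ge T(G^*)-O(\ve^{1/\Delta})$.

Let $xy\in G^*$ with $y\in S$. Then $\xi(y)\le K$, so \eqref{eq:beta} gives $\xi(x)\ge\beta p^{-\Delta}/K>1$. This means that $d(x)\ge\beta/K$, that is, $x\in B\cup Y$. It follows that $G'=G_1\cup G_2$, where every edge of $G_1$ joins $B$ to $S$, and no edge of $G_2$ meets $B\cup S$.

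For each $x\in B$ with an edge in $G_1$, define $s(x)\in\Sigma$ by $s(x)_j=\gamma_j\deg_{G_1}(x,V_j)/|V_j|$. Set
\[
\nu=\frac1{np^\Delta}\sum_x\langle s(x)\rangle,\qquad\theta_1=\pi(\nu),\qquad\theta_2=a(G_2)/m .
\]
Bound $\pi(s(x))$ by taking $i$ to be the block of $x$. This gives $\theta_1\le(1+o(1))a(G_1)/m$, and hence $\theta_1+\theta_2\le\theta+o(1)$.

\medskip\noindent{\bf Step 3: Counting copies.}
Bound the probability of each pair by $q+\one_{G_1}+\one_{G_2}$, and expand. Then $T(G')$ is at most the sum of
\[
\frac1{n^vp^e}\sum_{\psi\text{ injective}}\ \prod_{f\in F_1}\one_{G_1}(\psi(f))\prod_{f\in F_2}\one_{G_2}(\psi(f))\prod_{f\notin F_1\cup F_2}q_{\psi(f)}
\]
over disjoint sets $F_1,F_2\subseteq E(H)$. A term vanishes unless $F_1$ and $F_2$ are vertex-disjoint.

\emph{Case 1: $F_2\ne\emptyset$.} Suppose that some vertex $w$ has $0<\deg_{F_2}(w)<\Delta$. Then $\psi(w)\notin S$, and the term is $O(\ve^{1/\Delta})$ by Lemma \ref{lem:count} and \eqref{eq:sizes}. If there is no such vertex, then $F_2$ forms a $\Delta$-regular subgraph. Since $H$ is connected, $F_2=E(H)$ and $H$ is regular. This term is at most $\hom(H,G_2)/m^{v/2}\le\kappa(2\theta_2)^{v/2}$.

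\emph{Case 2: $F_2=\emptyset$.} Split the sum according to the set $I$ of endpoints of edges of $F_1$ that are mapped to $B$. Every edge of $F_1$ has exactly one endpoint in $I$. If some $u\in I$ has $\deg_{F_1}(u)<\Delta$, the contribution is $o(1)$ by Lemma \ref{lem:count} and \eqref{eq:sizes}. Otherwise $I\in\cI$, and $F_1$ is the set of all edges of $H$ that meet $I$.

In the latter case, fix the images $x_u$ of the vertices $u\in I$, and the blocks $\phi(w)$ of the other vertices. If $w$ has a neighbor in $I$, the number of choices for $\psi(w)$ is at most
\[
\min_{u\in I\cap N(w)}\deg_{G_1}(x_u,V_{\phi(w)})=(1+o(1))\,n\min_{u\in I\cap N(w)}s(x_u)_{\phi(w)} .
\]
Any other $w\notin I$ has at most $(1+o(1))\gamma_{\phi(w)}n$ choices. The remaining edges have probabilities $(c_{ij}+o(1))p$. So the contribution is at most $P_I(\nu)+o(1)$, where Statement 1 of Lemma \ref{lem:A} controls the error.

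\medskip
Altogether,
\[
T(G)\le t_H+A(\theta_1)+\kappa(2\theta_2)^{v/2}+O(\ve^{1/\Delta})+o(1).
\]
By Statement 3 of Lemma \ref{lem:A},
\[
A(\theta_1)+\kappa(2\theta_2)^{v/2}\le R(\theta_1)+R(\theta_2)\le R(\theta_1+\theta_2)\le R(\theta)+o(1).
\]
Let $n\to\infty$ and then $\ve\to0$.
\end{proof}

\section{Cliques, multipartite graphs and cycles}\label{sec:explicit}

\subsection{The linear term}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The sets $I$ of size one contribute $\int Q\,d\nu$, and $Q$ is a polynomial in $s$ with nonnegative coefficients and no constant term. We claim that $Q(s)\le\rho\,\pi(s)$ on $\Sigma$.

Fix $i$, and restrict to the face of $\prod_j[0,\gamma_j]$ on which $s_j=0$ whenever $a_{ij}=\infty$. There, the function $Q(s)-\rho\sum_ja_{ij}s_j$ is convex in each coordinate separately. So it attains its maximum at a corner $\gamma^J$, where it is at most zero by the definition of $\rho$. This proves the claim.

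Hence $\int Q\,d\nu\le\rho\,\pi(\nu)$, with equality for multiples of an optimal $\langle\gamma^J\rangle$. By Lemma \ref{lem:A}, the sets with $|I|\ge2$ contribute $O(\theta^2)$ for $\theta\le1$. There are no such sets if the vertices of degree $\Delta$ are pairwise adjacent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clique}]
In a proportional model, $\pi(\gamma^J)$ is finite exactly when $J\subseteq\{j:c_{ij}>0\}$ for some $i$. It then equals $\sum_{j\in J}\gamma_j$. Thus $\rho=r\rho_r$, and Theorem \ref{thm:linear} gives $A(\theta)=r\rho_r\theta$.

If some $c_{ii}$ is positive, then $\kappa=1$ by Lemma \ref{lem:A}. Otherwise $t_H>0$ forces $\omega\ge r$. A typed graph of finite weight has no $K_{\omega+1}$, and its weight is its number of edges. Theorem \ref{thm:FR} gives the upper bound on $\kappa$, and $\Gamma=K_\omega$ attains it.
\end{proof}

\subsection{An operator representation for cycles}

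Divide $[0,1]$ into intervals of lengths $\gamma_1,\dots,\gamma_k$. Let $W$ be the integral operator whose kernel equals $c_{ij}$ on the product of the $i$th and $j$th intervals. For $s\in\Sigma$, let $\chi_s$ be the indicator of the union, over $j$, of the initial segment of length $s_j$ in the $j$th interval. Define $Y:L^2(\nu)\to L^2([0,1])$ by $Yf=\int f(s)\chi_s\,d\nu(s)$, and set
\[
\mathcal M=\begin{pmatrix}W&Y\\Y^*&0\end{pmatrix},\qquad D=YY^*=\int\chi_s\otimes\chi_s\,d\nu(s).
\]
Let $H$ be the cycle of length $\ell$. Expand $\tr\mathcal M^\ell$ according to the set $I$ of vertices mapped to the second summand. This set is independent, and products of the $\chi_s$ integrate to the minima in \eqref{eq:PI}. Therefore
\begin{equation}\label{eq:trace}
\sum_{I\in\cI}P_I(\nu)=\tr\mathcal M^\ell,\qquad P_I(\nu)=\tr\big(DW^{b_1}\cdots DW^{b_{|I|}}\big)\quad\text{for }I\ne\emptyset .
\end{equation}
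Here the exponents $b_j\ge0$ are determined by the gaps in $I$, and they sum to $\ell-2|I|$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
By scaling, we may take $\pi(\nu)=\theta$ in the definition of $A(\theta)$. Such a $\nu$ is a convex combination of the systems $(\theta/\pi(s))\langle s\rangle$. So it suffices to show that $\nu\mapsto\sum_IP_I(\nu)$ is convex.

Let $H$ be complete multipartite and $I\ne\emptyset$. All vertices of $I$ have the same neighborhood $N$. For each $\phi$,
\[
\int\prod_{w\in N}\min_{u\in I}s^u_{\phi(w)}\prod_{u\in I}d\nu(s^u)=\int_{[0,1]^N}\nu\big(\{s:s_{\phi(w)}\ge y_w\text{ for all }w\in N\}\big)^{|I|}\,dy .
\]
The right side is convex in $\nu$, and the other factors in \eqref{eq:PI} are nonnegative constants.

Let $H$ be a cycle of even length $\ell$. Along a segment of hub systems, $W$ and $D$ act on a fixed finite-dimensional space of step functions, and $D$ moves linearly in a symmetric direction $D'$. Write $[z^\ell]$ for the coefficient of $z^\ell$ in a power series. By the Schur complement formula,
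\[
\tr\mathcal M^\ell=-\ell\,[z^\ell]\log\det(1-z\mathcal M)=-\ell\,[z^\ell]\log\det(1-zW-z^2D).
\]
The second derivative along the segment is $\ell\,[z^{\ell-4}]\tr(\mathcal GD'\mathcal GD')$, where $\mathcal G=(1-zW-z^2D)^{-1}$. Now $\mathcal G$ is the upper left block of $(1-z\mathcal M)^{-1}$. Hence $\mathcal G=\sum_\lambda\mathcal G_\lambda/(1-z\lambda)$, where $\lambda$ runs over the eigenvalues of $\mathcal M$ and each $\mathcal G_\lambda$ is positive semidefinite. The second derivative therefore equals
\[
\ell\sum_{\lambda,\mu}\tr(\mathcal G_\lambda D'\mathcal G_\mu D')\sum_{i+j=\ell-4}\lambda^i\mu^j .
\]
Each trace is nonnegative, being the trace of a product of two positive semidefinite matrices. The inner sum is a difference quotient, or a derivative, of the increasing function $\lambda\mapsto\lambda^{\ell-3}$. So it is nonnegative as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
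All $a_{ij}$ equal one, so $\kappa=1$ and $\tr D=\pi(\nu)$. The kernel of $W$ is nonnegative and symmetric with constant row integrals $d$, so $\|W\|_{\mathrm{op}}=d$. Since $D$ is positive semidefinite, \eqref{eq:trace} gives $P_I(\nu)\le\pi(\nu)^{|I|}d^{\ell-2|I|}$ for $I\ne\emptyset$. For $\nu=\theta\langle\gamma\rangle$ we have $\chi_\gamma=\one$ and $W\one=d\one$, so equality holds for all such $I$.
\end{proof}

\section{Symmetry breaking in a special case}\label{sec:split}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Here $\Delta=5$, $\kappa=0$ and $\pi(s)=s_1+s_2$. The only set in $\cI$ of size at least two is the pair $I$ of added vertices. The sets of size one contribute $O(\theta)$.

The vertices of the $5$-cycle that are mapped to block $2$ must be independent. There are five independent sets of size one, and five of size two. Each vertex in block $2$ carries the factor $c_{12}^2=4/9$. Writing $s\wedge s'$ for the coordinatewise minimum, we get
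\[
P_I(\nu)=\iint F(s\wedge s')\,d\nu(s)\,d\nu(s'),\qquad F(s)=s_1^5+\tfrac{20}9s_1^4s_2+\tfrac{80}{81}s_1^3s_2^2 .
\]
Since $F$ is increasing, $F(s\wedge s')\le\sqrt{F(s)F(s')}$. Hence $P_I(\nu)\le\pi(\nu)^2\max F/\pi^2$, where the maximum is over the support of $\nu$. Equality holds when $\nu$ has one atom.

We have $F(s)=0$ if $s_1=0$. Otherwise $F(s)/\pi(s)^2=s_1^3f(s_2/s_1)$, where
\[
f(z)=\frac{1+\frac{20}9z+\frac{80}{81}z^2}{(1+z)^2}.
\]
The derivative $f'(z)$ has the sign of $\frac29-\frac{20}{81}z$, so $f$ is largest at $z=\frac9{10}$, where it equals $\frac{20}{19}$. Thus $F/\pi^2$ is maximized at $s=(\frac14,\frac9{40})$, with value $\frac1{64}\cdot\frac{20}{19}$. At the types $\gamma^J$, its values are $0$, $\frac1{64}f(0)=\frac1{64}$ and $\frac1{64}f(3)=\frac1{64}\cdot\frac{149}{144}$. Finally, $\frac{149}{144}<\frac{20}{19}$.
\end{proof}

\section{Bipartite \ER graphs}\label{sec:bip}

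\begin{proof}[Proof of Theorem \ref{thm:bip}]
The types of finite price are $(0,s_2)$, for hubs in $V_1$, and $(s_1,0)$, for hubs in $V_2$. Define $x$ and $y$ by
\[
\int s_2\,d\nu=\gamma_1\gamma_2x,\qquad\int s_1\,d\nu=\gamma_1\gamma_2y,
\]
so that $\pi(\nu)=\gamma_1\gamma_2(x+y)$.

In a nonzero term of \eqref{eq:PI}, extend $\phi$ to $I$ by giving each $u$ the block of its hub. The result is a proper two-coloring of $H$. Since $H$ is connected, there are exactly two of these. Consider the one that sends $U_1$ to $1$ and $U_2$ to $2$. Take the map $w(\cdot)$ from Lemma \ref{lem:A}. Bound the factor of $w(u)$ by $s^u_{\phi(w(u))}$, and every other factor by $\gamma_{\phi(w)}$. This coloring then contributes at most
\[
\gamma_1^{|U_1|}\gamma_2^{|U_2|}\,x^{|I\cap U_1|}y^{|I\cap U_2|}
\]
to $P_I(\nu)$. For the other coloring, exchange $\gamma_1$ with $\gamma_2$ and $x$ with $y$. Summing over $I$ gives
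\[
\sum_{I\in\cI}P_I(\nu)\le t_H\big(\alpha\,i_H(x,y)+(1-\alpha)\,i_H(y,x)\big).
\]
Equality holds for $\nu=\gamma_1x\langle(0,\gamma_2)\rangle+\gamma_2y\langle(\gamma_1,0)\rangle$. So the expression in the theorem is $A^{-1}(\delta t_H)$.

It remains to show that clusters do not help when $H$ is regular. In that case $|U_1|=|U_2|=v/2$. A typed graph $\Gamma$ of finite weight is bipartite, with its two types as classes. As in \cite{BCGPS}, apply Theorem \ref{thm:finner} to each of the two colorings, with every vertex of $H$ uniform on its class. This gives $\hom(H,\Gamma)\le2|E(\Gamma)|^{v/2}$, and hence $\kappa(2\theta)^{v/2}\le2\theta^{v/2}$. On the other hand, take $x=\theta/(\gamma_1\gamma_2)$ and $y=0$. The set $I=U_1$ in the first coloring and the set $I=U_2$ in the second each contribute $\theta^{v/2}$. Thus $A(\theta)\ge2\theta^{v/2}$, and $R=A$.
\end{proof}

\section{Open questions}\label{sec:open}

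\begin{enumerate}
\item Is the supremum that defines $A(\theta)$ always attained, with a number of types bounded in terms of $H$ and $k$? Theorems \ref{thm:linear}, \ref{thm:one} and \ref{thm:bip} reduce to one or two types in the cases that they cover.
\item When no diagonal block is available, computing $\kappa$ in a proportional model amounts to maximizing the number of copies of $H$ among graphs with a given number of edges that map homomorphically to the block pattern. Is the supremum always attained by a finite graph?
\item We assumed $t_H>0$. If every copy of $H$ must use edges with probabilities of different orders, even the speed may change. What is the rate in that case?
\item For $p\ll n^{-1/\Delta}$, the number of ways to place a planted graph can affect the rate in $G(n,p)$ \cite{CHMS}. How does this effect depend on the block structure?
\end{enumerate}

\section{Appendix}

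\subsection{Quoted results}

\begin{theorem}[Generalized H\"older inequality \cite{Fi}]\label{thm:finner}
Let $Z_1,\dots,Z_r$ be independent random variables. Let $f_1,\dots,f_N$ be bounded nonnegative functions, where $f_l$ depends only on $(Z_w)_{w\in A_l}$. Let $\alpha_l\in(0,1]$ be weights with $\sum_{l:\,w\in A_l}\alpha_l\le1$ for every $w$. Then
\[
\E\prod_lf_l\le\prod_l\big(\E f_l^{1/\alpha_l}\big)^{\alpha_l}.
\]
\end{theorem}

\begin{theorem}[S\'os and Straus \cite{SS}; Fisher and Ryan \cite{FR}]\label{thm:FR}
Let $2\le r\le\omega$. A graph with $M$ edges and no $K_{\omega+1}$ has at most $\binom\omega r\big(M/\binom\omega2\big)^{r/2}$ cliques of size $r$.
\end{theorem}

\subsection{Homomorphism counts}\label{sec:hom}

Suppose that $np^\Delta\gg L^e$. We show that non-injective homomorphisms do not affect the limit in Theorem \ref{thm:main}. Choose one vertex from each fiber of such a map. The map is determined by its partition into fibers and by an embedding of a proper induced subgraph $H_0$ of $H$. Let $X_0$ count the embeddings of $H_0$ in $G_n$, and let $H_0$ have $v_0<v$ vertices and $e_0\ge e-\Delta(v-v_0)$ edges.

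The first bound in \eqref{eq:norms} holds for any graph $G$ with $|G|\le Mm$. If $1\le M=O(L)$, Theorem \ref{thm:finner} therefore gives
\[
\E_GX_0\le n^{v_0}(6Mp)^{e_0}\le\frac{(6M)^e\,n^vp^e}{np^\Delta}=o(n^vp^e).
\]
In particular, $\E X_0=o(n^vp^e)$. With $\ell=\lceil mL\rceil$, the moment computation of Section \ref{sec:upper} gives $\E X_0^\ell\le(o(n^vp^e))^\ell$. So for all fixed $\ve,K>0$ and large $n$, we have $\pr(X_0\ge\ve n^vp^e)\le\exp(-KmL)$. The claim follows from the continuity of $\varphi$.

\end{document}
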